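\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{MAIN THEOREM}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title{Consecutive Primes and Almost Primes in Admissible Tuples:
A Short Proof of a Theorem of Pintz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pintz proved that an admissible $k$-tuple with $k\ge 3.5\cdot10^6$ has many
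translates which consist of almost primes and contain two consecutive primes.
We give a short and complete proof, valid for $k\ge 2^{15}$ and uniform in
the tuple. It uses only Mertens' theorem, the fundamental lemma of the sieve
and the Bombieri--Vinogradov theorem. We first sift the tuple up to a fixed
power of $N$, and then build a Maynard--Tao weight from finitely many
orthonormal divisor sums. No asymptotic evaluation of Selberg sieve sums is
needed, nor any estimate for the weight of integers with a small prime factor.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $\cP$ be the set of primes and $P^-(a)$ the least prime factor of $a$.
For a set $\cH=\{h_1,\dots,h_k\}$ of $k$ non-negative integers write
$\nu_p=\nu_p(\cH)$ for the number of residue classes it meets modulo the
prime $p$, and put
\beq
\label{eq:1.1}
P_{\cH}(n)=\prod_{i=1}^k(n+h_i),\qquad
\mathfrak S(\cH)=\prod_p\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}.
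\eeq
The set is \emph{admissible} when $\nu_p<p$ for every $p$. Building on the
method of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite[2009]{GPY2009}, Zhang
obtained bounded gaps between primes in the following form.

\begin{theorem}[{Zhang \cite[2014]{Zha2014}}]
\label{th:A}
If $k\ge3.5\cdot10^6$, then infinitely many translates of any admissible
$k$-tuple contain two or more primes.
\end{theorem}

For applications to Polignac numbers, to problems of Erd\H os on prime gaps
and to arithmetic progressions of prime pairs, Pintz needed a stronger
statement, which he named $\mathrm{DHL}^*(k,2)$.

\begin{theorem}[{Pintz \cite[2013]{Pin2013}}]
\label{th:B}
For $k\ge3.5\cdot10^6$ there are positive constants $\varepsilon_0(k)$,
$c_1(k)$, $c_2(k)$ with the following property. Let $\cH\subset[0,H]$ be an
admissible $k$-tuple, $H\le\varepsilon_0(k)\log N$ and $N>N_0(\cH)$. Then for
at least $c_2(k)\mathfrak S(\cH)N/\log^kN$ integers $n\in[N,2N)$ the set
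$n+\cH$ contains two consecutive primes and $P^-(P_{\cH}(n))>n^{c_1(k)}$.
\end{theorem}

Our aim is to derive Theorem~\ref{th:B} in a few pages from textbook results.
No theorem on small gaps between primes will be assumed.

\section{History of the problem. Formulation of the result}
\label{sec:2}

\subsection{Earlier proofs}
\label{sec:2.1}

The proof in \cite[2013]{Pin2013} has four ingredients:
\begin{itemize}
\item[(i)] asymptotic formulas for sums of Selberg sieve weights, with and
without a prime in one component (\cite[2009]{GPY2009}, \cite[2008]{MP2008});
\item[(ii)] Zhang's extension of the Bombieri--Vinogradov theorem;
\item[(iii)] an estimate showing that the $n$ for which $P_{\cH}(n)$ has a
small prime factor carry little weight \cite[2010]{Pin2010};
\item[(iv)] an upper bound sieve and a mean value theorem for the singular
series, which exclude primes lying between the components.
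\end{itemize}

The multidimensional sieve of Maynard \cite[2015]{May2015} and Tao made (ii)
unnecessary. Pintz \cite[2015]{Pin2015} used it to obtain any given number of
consecutive primes in place of two, for a fixed tuple with $k$ large enough.
Maynard \cite[2016]{May2016} gave estimates of types (i), (iii) and (iv) which
are uniform in the tuple (his Proposition~6.1). Both arguments need the
multidimensional form of (i), followed by a further sieve computation for
(iii). Another treatment of (iii) is Proposition~4.2 in the arXiv version of
\cite[2014]{Pol2014}.

\subsection{The result}
\label{sec:2.2}

The proof below dispenses with (i) and (iii) as well. It handles $m+1$ primes
as easily as two.

\begin{maintheorem}
Let $m\ge1$ and $k\ge2^{15m}$ be integers. There are positive constants
$\varepsilon_0,c_1,c_2,N_0$, depending only on $k$, such that the following
holds. Let $N>N_0$ be an integer and let $\cH\subset[0,H]$ be an admissible
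$k$-tuple, where $H\le\varepsilon_0\log N$. Then at least
\beq
\label{eq:2.1}
c_2\,\mathfrak S(\cH)\frac N{\log^kN}
\eeq
integers $n\in[N,2N)$ have all of the following properties:
\begin{itemize}
\item[{\rm(a)}] $P^-(P_{\cH}(n))>n^{c_1}$;
\item[{\rm(b)}] $n+\cH$ contains at least $m+1$ primes;
\item[{\rm(c)}] every prime in $[n,n+H]$ belongs to $n+\cH$.
\end{itemize}
\end{maintheorem}

By (c), the primes in (b) are consecutive. As $2^{15}<3.5\cdot10^6$, the case
$m=1$ contains Theorem~\ref{th:B}, with $N_0$ independent of $\cH$.

\begin{remark}
The bound $2^{15m}$ is chosen to keep the arithmetic easy and is no record:
Theorem~\ref{th:A} was already known for $k\ge50$ in \cite[2014]{Pol2014}, and
see \cite[2026]{Sta2026} for more recent progress. Our $N_0$ inherits the
ineffectivity of the Bombieri--Vinogradov theorem.
\end{remark}

\subsection{The method and its sources}
\label{sec:2.3}

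The simplification rests on two observations.

First, we work from the start with those $n$ for which $P_{\cH}(n)$ has no
prime factor below $z=N^\delta$, where $\delta$ is \emph{fixed}, and we let the
weight depend only on the primes $p\ge z$. The weight is non-negative, so the
fundamental lemma can be applied to the weighted sequence, at a cost of two
per cent. Property (a), the boundedness of the weight, the factor
$\mathfrak S(\cH)$ and the uniformity in $\cH$ are then automatic. This
removes (iii).

Second, we group the variables of Selberg's sieve into finitely many blocks,
on each of which the sum of $1/\varphi(r)$ is prescribed in advance. To locate
the blocks one needs only an elementary lower bound for such sums, and the
mean values of the weight follow exactly from orthogonality. This removes (i),
together with the smooth functions and multiple integrals in it.

The remaining ideas are borrowed. The positivity argument is that of
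\cite[2009]{GPY2009}. Our weight is a dyadic version of the truncated product
weight of Maynard and Tao, and the second moment bound for the truncation is
also theirs (\cite[2015]{May2015}, \cite[2014]{Pol2014}). The use of Ramanujan
sums is a well-known form of Selberg's diagonalization, and \eqref{eq:5.3} is
a classical inequality; see van Lint and Richert \cite[1965]{LR1965}.

The closest precedents for the first observation are the accounts of the
Maynard--Tao theorem by Koukoulopoulos \cite[2019]{Kou2019} (Chapter~28) and
Ford \cite[2023]{For2023}. They also treat the small primes by a preliminary
sieve, but one of range $N^{o(1)}$, and they evaluate the main terms
asymptotically. Passing from a weighted to an unweighted count through the
boundedness of the weight on almost primes goes back to \cite[2010]{Pin2010}
and \cite[2011]{GPY2011}, where it depends on (iii). For (c) we follow
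\cite[2013]{Pin2013}, using an average of $\Delta/\varphi(\Delta)$ in place of
the singular series, as in \cite[2016]{May2016}.

\section{Preparation for the proof}
\label{sec:3}

Let $P(z)=\prod_{p<z}p$, let $\omega(a)$ be the number of distinct prime
factors of $a$, and let $\one$ denote an indicator function. Besides Mertens'
theorem we quote two standard results. The first is the fundamental lemma; see
Lemma~6.8 of \cite[2010]{FI2010} or Theorem~19.1 of \cite[2019]{Kou2019}.

\begin{lemma}
\label{lem:1}
For every $\kappa\ge1$ there is an $s(\kappa)\ge1$ with the following
property. For each $z\ge2$ there are real numbers $\lambda_q^\pm$ with
$|\lambda_q^\pm|\le1$, supported on the divisors $q\le z^{s(\kappa)}$ of
$P(z)$, such that
\beq
\label{eq:3.1}
\sum_{q\mid a}\lambda_q^-\le\one_{(a,P(z))=1}\le\sum_{q\mid a}\lambda_q^+
\qquad(a\ge1),
\eeq
and such that every multiplicative $g$ with $0\le g(p)\le\min(\kappa,p-1)/p$
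satisfies
\beq
\label{eq:3.2}
0.98\prod_{p<z}\bigl(1-g(p)\bigr)\le\sum_q\lambda_q^\pm g(q)
\le1.02\prod_{p<z}\bigl(1-g(p)\bigr).
\eeq
\end{lemma}

The second concerns the error terms
\[
E(Q)=\max_{2\le y\le3N}\ \max_{(a,Q)=1}
\Bigl|\pi(y;Q,a)-\frac{\operatorname{li}y}{\varphi(Q)}\Bigr|.
\]

\begin{lemma}
\label{lem:2}
For fixed $\vartheta<1/2$, $K\ge1$ and $A>0$ we have
\beq
\label{eq:3.3}
\sum_{Q\le N^\vartheta}\mu^2(Q)K^{\omega(Q)}E(Q)
\ll_{\vartheta,K,A}\frac N{\log^AN}.
\eeq
\end{lemma}

\begin{proof}
For $K=1$ this is the Bombieri--Vinogradov theorem (Chapter~28 of
\cite[2000]{Dav2000}). The general case follows by Cauchy's inequality,
because the trivial bound $E(Q)\ll N/\varphi(Q)$ gives
$\sum_{Q\le N}\mu^2(Q)K^{2\omega(Q)}E(Q)\ll_K N(\log N)^{K^2}$.
\end{proof}

From now on $k\ge2^{15m}$ is fixed, $N$ is large, and $\cH\subset[0,H]$ is an
admissible $k$-tuple with $H\le\log N$. \emph{All implied constants, and the
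rate at which any $o(1)$ tends to zero as $N\to\infty$, depend only on $k$.}
We put
\beq
\label{eq:3.4}
J=\Bigl\lfloor\frac{\log k}{\log 2}\Bigr\rfloor\ge15m,\qquad
\delta=\min\Bigl(\frac1{20\,s(k+1)},\frac1{40kJ}\Bigr),\qquad z=N^\delta,
\eeq
and we always use Lemma~\ref{lem:1} with $\kappa=k+1$. Thus $\lambda_q^\pm=0$
for $q>N^{1/20}$. Further, let
\beq
\label{eq:3.5}
V=\prod_{p<z}\Bigl(1-\frac1p\Bigr),\qquad \rho=\frac1{V\log N}.
\eeq
Mertens' theorem gives $\rho\to e^\gamma\delta$, so $\delta<\rho<2\delta$ for
large $N$. The sifted set and its expected size are
\beq
\label{eq:3.6}
\cA=\bigl\{n\in[N,2N):(P_{\cH}(n),P(z))=1\bigr\},\qquad
X=N\prod_{p<z}\Bigl(1-\frac{\nu_p}p\Bigr).
\eeq
We have
\beq
\label{eq:3.7}
X\gg\frac N{\log^kN}\qquad\text{and}\qquad
X\ge\mathfrak S(\cH)NV^k\gg\mathfrak S(\cH)\frac N{\log^kN}.
\eeq
The first bound follows from $\nu_p\le\min(k,p-1)$. For the second, note that
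$\nu_p=k$ when $p\ge z>H$, so these primes contribute factors at most $1$ to
$\mathfrak S(\cH)$.

Finally, let $\cR$ be the set of squarefree $r\le N$ coprime to $P(z)$,
including $r=1$. For $r\in\cR$ we have
\beq
\label{eq:3.8}
\omega(r)\le1/\delta,\qquad \varphi(r)=r\bigl(1+O(1/z)\bigr),
\eeq
and Mertens' theorem gives
\beq
\label{eq:3.9}
\sum_{r\in\cR}\frac1{\varphi(r)}
\le\prod_{z\le p\le N}\Bigl(1-\frac1p\Bigr)^{-1}\ll1.
\eeq

\section{Divisor sums on the sifted set}
\label{sec:4}

\begin{definition}
\label{def:1}
A \emph{divisor sum of level $\vartheta$} is a function on $\mathbb Z^k$
(depending on $N$) of the form
\beq
\label{eq:4.1}
W(x_1,\dots,x_k)=\sum_{\bd}a_{\bd}\prod_{i=1}^k\one_{d_i\mid x_i},
\qquad a_{\bd}\in\mathbb R,\quad a_{\bd}\ll1,
\eeq
where $\bd=(d_1,\dots,d_k)\in\cR^k$ and $d:=d_1\cdots d_k\le N^\vartheta$.
\end{definition}

Such a function is periodic in each variable. We write $M(W)$ for its mean
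value, and $M_i(W)$ for its mean value when $x_i$ is fixed to be $1$:
\beq
\label{eq:4.2}
M(W)=\sum_{\bd}\frac{a_{\bd}}d,\qquad
M_i(W)=\sum_{\bd:\,d_i=1}\frac{a_{\bd}}d.
\eeq
The next lemma allows us to treat the numbers $n+h_i$, for $n\in\cA$, as
independent variables, each of which is prime with probability about $\rho$.

\begin{lemma}
\label{lem:3}
Let $W\ge0$ be a divisor sum of level $4/9$, and put
$w(n)=W(n+h_1,\dots,n+h_k)$. Then $w(n)\ll1$ on $\cA$, and
\begin{align}
\label{eq:4.3}
\sum_{n\in\cA}w(n)&\le\bigl(1.02\,M(W)+o(1)\bigr)X,\\
\label{eq:4.4}
\sum_{\substack{n\in\cA\\ n+h_i\in\cP}}w(n)
&\ge\bigl(0.98\,\rho M_i(W)+o(1)\bigr)X\qquad(1\le i\le k).
\end{align}
\end{lemma}

\begin{proof}
A positive integer up to $3N$ has $O(1)$ prime factors $p\ge z$, hence $O(1)$
divisors in $\cR$. So $w(n)\ll1$.

Since $z>H$, no prime $p\ge z$ divides two of the numbers $n+h_i$. Therefore
only vectors $\bd$ with pairwise coprime components contribute to $w(n)$. We
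indicate this restriction by $\sum'$. For such vectors $d\in\cR$, and each $d$
arises from at most $k^{\omega(d)}\ll1$ of them. By \eqref{eq:3.9}, imposing
the restriction changes the sums in \eqref{eq:4.2} by
\[
\ll\sum_{p\ge z}\frac1{p^2}\Bigl(\sum_{r\in\cR}\frac1r\Bigr)^k=o(1).
\]
Also $\sum_{\bd}|a_{\bd}|/d\ll1$ by \eqref{eq:3.9}. Together with
\eqref{eq:3.8} this shows that
\beq
\label{eq:4.5}
\sideset{}{'}\sum_{\bd}\frac{a_{\bd}}d=M(W)+o(1),\qquad
\sideset{}{'}\sum_{\bd:\,d_i=1}\frac{a_{\bd}}{\varphi(d)}=M_i(W)+o(1).
\eeq

For such a vector $\bd$ and for $q\mid P(z)$, the conditions
\beq
\label{eq:4.6}
q\mid P_{\cH}(n),\qquad d_l\mid n+h_l\quad(1\le l\le k)
\eeq
define exactly $\nu(q)=\prod_{p\mid q}\nu_p\le q$ residue classes modulo $qd$.
As $w(n)\ge0$, the upper bound in \eqref{eq:3.1} gives
\[
\sum_{n\in\cA}w(n)\le
N\Bigl(\sum_q\lambda_q^+\frac{\nu(q)}q\Bigr)
\Bigl(\sideset{}{'}\sum_{\bd}\frac{a_{\bd}}d\Bigr)
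+O\bigl(N^{1/10+4/9}\bigr).
\]
Now \eqref{eq:4.3} follows from \eqref{eq:3.2}, \eqref{eq:4.5} and
\eqref{eq:3.7}.

If $n+h_i$ is prime, only vectors with $d_i=1$ contribute to $w(n)$. For
these, $n+h_i$ is coprime to $qd$ in exactly
$\nu^*(q)=\prod_{p\mid q}(\nu_p-1)$ of the classes \eqref{eq:4.6}. The other
classes give no prime values, since $qd\le N^{1/20+4/9}=N^{89/180}<N$. So the
number of $n\in[N,2N)$ with \eqref{eq:4.6} and $n+h_i\in\cP$ is
\[
\nu^*(q)\Bigl(\frac Y{\varphi(q)\varphi(d)}+O\bigl(E(qd)\bigr)\Bigr),
\qquad Y=\int_{N+h_i-1}^{2N+h_i-1}\frac{dt}{\log t}\sim\frac N{\log N}.
\]
The squarefree number $Q=qd$ determines $q$ and $d$, and
$\nu^*(q)k^{\omega(d)}\le k^{\omega(Q)}$. Since $89/180<1/2$,
Lemma~\ref{lem:2} with $K=k$ and $A=k+1$ shows that the errors add up to
$o(X)$. The lower bound in \eqref{eq:3.1} therefore gives
\beq
\label{eq:4.7}
\sum_{\substack{n\in\cA\\ n+h_i\in\cP}}w(n)\ge
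Y\Bigl(\sum_q\lambda_q^-\frac{\nu^*(q)}{\varphi(q)}\Bigr)
\Bigl(\sideset{}{'}\sum_{\bd:\,d_i=1}\frac{a_{\bd}}{\varphi(d)}\Bigr)+o(X).
\eeq
We may apply \eqref{eq:3.2} with $g(p)=(\nu_p-1)/(p-1)\le\nu_p/p$. Here
$1-g(p)=(1-\nu_p/p)(1-1/p)^{-1}$, so
\[
Y\prod_{p<z}\bigl(1-g(p)\bigr)=\frac{YX}{NV}\sim\rho X.
\]
With \eqref{eq:4.5} and \eqref{eq:4.7} this proves \eqref{eq:4.4}.
\end{proof}

\section{Construction of the weight}
\label{sec:5}

The tuple $\cH$ plays no part in this section.

\begin{lemma}
\label{lem:4}
There is a divisor sum $F$ of level $2/9$ such that
\beq
\label{eq:5.1}
M(F^2)\le1,\qquad \rho M_i(F^2)\ge\frac{7J}{96k}\quad(1\le i\le k).
\eeq
\end{lemma}

\begin{proof}
For $1\le j\le J$ put
\beq
\label{eq:5.2}
\alpha_j=\frac{2^{-j}}{1-2^{-J}},\qquad t_j=\frac1{6kJ\alpha_j}.
\eeq
Then $\sum_j\alpha_j=1$ and $t_1+\dots+t_j=2t_j-t_1$. From \eqref{eq:3.4} and
$\rho<2\delta$ we get
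\[
t_1\ge\frac1{6kJ}>3\rho,\qquad
t_J=\frac{2^J-1}{6kJ}\le\frac1{6J}\le\frac1{90}.
\]

\emph{Step 1. Blocks.} Give each $r\in\cR$ the mass $\rho/\varphi(r)$. For
$0<t\le1$ the set $\cR\cap[1,N^t]$ has mass at least $t$, because
\beq
\label{eq:5.3}
t\log N\le\sum_{a\le N^t}\frac1a\le\sum_{b\le N^t}\frac{\mu^2(b)}{\varphi(b)}
\le\frac1V\sum_{\substack{r\in\cR\\ r\le N^t}}\frac1{\varphi(r)}.
\eeq
Here we first grouped the integers $a$ according to $b=\prod_{p\mid a}p$. We
then wrote $b=qr$ with $q\mid P(z)$ and $r\in\cR$, and used
$\sum_{q\mid P(z)}1/\varphi(q)=1/V$.

Run through $\cR\setminus\{1\}$ in increasing order and form successive blocks
$\cB_1,\dots,\cB_J$, closing $\cB_j$ as soon as its mass is at least $t_j/2$.
Each $r>1$ has mass $O(1/z)$. So, up to and including the moment when $\cB_j$
is closed, the number $1$ and the elements used have total mass at most
\[
\rho+\tfrac12(t_1+\dots+t_j)+o(1)=t_j+\rho-\tfrac12t_1+o(1)<t_j.
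\]
Hence $\cB_j$ is closed before $\cR\cap[1,N^{t_j}]$ is used up. We obtain
disjoint sets with
\beq
\label{eq:5.4}
\cB_j\subset\cR\cap[1,N^{t_j}],\qquad
G_j:=\sum_{r\in\cB_j}\frac1{\varphi(r)}\ge\frac{t_j}{2\rho}>1.
\eeq

\emph{Step 2. An orthonormal system.} For $r\in\cR$ and $x\in\mathbb Z$ let
\[
\psi_r(x)=\prod_{p\mid r}\bigl(1-p\,\one_{p\mid x}\bigr)
=\sum_{e\mid r}\mu(e)\,e\,\one_{e\mid x};
\]
up to sign this is a Ramanujan sum. The factor belonging to $p$ has mean $0$
and mean square $p-1$, and different factors are independent by the Chinese
remainder theorem. So the mean of $\psi_r\psi_{r'}$ is $\varphi(r)$ if $r=r'$
and $0$ otherwise. Also $\psi_r(1)=1$. Consequently the functions
\beq
\label{eq:5.5}
u_j(x)=\frac1{\sqrt{G_j}}\sum_{r\in\cB_j}\frac{\psi_r(x)}{\varphi(r)}
\qquad(1\le j\le J)
\eeq
are orthonormal with respect to the mean value, and $u_j(1)=\sqrt{G_j}$.
Moreover, $u_j$ is a linear combination of the functions $\one_{e\mid x}$ with
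$e\in\cR$, $e\le N^{t_j}$. By \eqref{eq:3.8} and \eqref{eq:3.9}, the
coefficient of $\one_{e\mid x}$ has absolute value at most
\[
e\sum_{r\in\cR,\ e\mid r}\frac1{\varphi(r)}
\le\frac e{\varphi(e)}\sum_{r\in\cR}\frac1{\varphi(r)}\ll1.
\]

\emph{Step 3. The weight.} It follows that
\beq
\label{eq:5.6}
F(x_1,\dots,x_k)=
\sum_{\substack{1\le j_1,\dots,j_k\le J\\ t_{j_1}+\dots+t_{j_k}\le2/9}}\
\prod_{i=1}^k\sqrt{\alpha_{j_i}}\,u_{j_i}(x_i)
\eeq
is a divisor sum of level $2/9$. The products $\prod_iu_{j_i}(x_i)$ are
orthonormal, so $M(F^2)\le(\sum_j\alpha_j)^k=1$.

By symmetry it remains to consider $M_k(F^2)$. Put $x_k=1$ and write
$S=t_{j_1}+\dots+t_{j_{k-1}}$. Orthonormality in the other variables gives
\beq
\label{eq:5.7}
M_k(F^2)=\sum_{j_1,\dots,j_{k-1}}\alpha_{j_1}\cdots\alpha_{j_{k-1}}
\biggl(\sum_{j:\ S+t_j\le2/9}\sqrt{\alpha_jG_j}\biggr)^2.
\eeq
If $S\le19/90$, the inner sum contains all $J$ terms. By \eqref{eq:5.2} and
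\eqref{eq:5.4} each of them is at least $(12kJ\rho)^{-1/2}$, so the square is
then at least $J/(12k\rho)$.

Now regard $j_1,\dots,j_{k-1}$ as independent random variables, each taking
the value $j$ with probability $\alpha_j$. Then
\[
\mathbb E\,S\le k\sum_j\alpha_jt_j=\frac{15}{90},\qquad
\operatorname{Var}S\le k\sum_j\alpha_jt_j^2
=\frac1{6J}\sum_jt_j\le\frac2{90^2}.
\]
By Chebyshev's inequality, $S>19/90$ has probability at most $2/4^2=1/8$.
Hence \eqref{eq:5.7} yields $M_k(F^2)\ge\frac78\cdot J/(12k\rho)$, as
required.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:6}

Every $n\in\cA$ satisfies $P^-(P_{\cH}(n))\ge N^\delta>n^{\delta/2}$. This is
(a), with $c_1=\delta/2$.

\subsection{Primes in the tuple}
\label{sec:6.1}

Take $W=F^2$, with $F$ from Lemma~\ref{lem:4}. This is a divisor sum of level
$4/9$. Indeed, $\one_{e\mid x}\one_{e'\mid x}=\one_{[e,e']\mid x}$, and by
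\eqref{eq:3.8} an element of $\cR$ is the least common multiple of only $O(1)$
pairs $e,e'$. Lemmas~\ref{lem:3} and \ref{lem:4} give, for large $N$,
\beq
\label{eq:6.1}
\sum_{n\in\cA}\Bigl(\sum_{i=1}^k\one_{n+h_i\in\cP}-m\Bigr)w(n)
\ge\Bigl(0.98\cdot\frac{7J}{96}-1.02\,m+o(1)\Bigr)X\ge\frac X{20},
\eeq
since $J\ge15m$ and $0.98\cdot105/96>1.071$. A term on the left can be
positive only if (b) holds, and every term is $O(1)$. Thus at least $c_3X$
elements of $\cA$ satisfy (b), where $c_3=c_3(k)>0$.

\subsection{Primes outside the tuple}
\label{sec:6.2}

For an integer $h\in[0,H]\setminus\cH$ let $T_h$ be the number of $n\in\cA$
with $n+h\in\cP$. For these $n$ the product $(n+h)P_{\cH}(n)$ is coprime to
$P(z)$. If $\cH\cup\{h\}$ is not admissible, this product has a fixed prime
divisor $p\le k+1<z$, and so $T_h=0$. Otherwise Lemma~\ref{lem:1} gives
\[
T_h\le1.02\,N\prod_{p<z}\Bigl(1-\frac{\nu_p(\cH\cup\{h\})}p\Bigr)+O(N^{1/10}).
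\]
Put $\Delta_h=\prod_i|h-h_i|$. The factor at $p$ is always at most
$1-\nu_p/p$. If $p\nmid\Delta_h$, it equals
$1-(\nu_p+1)/p\le(1-\nu_p/p)(1-1/p)$. Using \eqref{eq:3.7} to absorb the error
term, we get
\beq
\label{eq:6.2}
T_h\ll XV\frac{\Delta_h}{\varphi(\Delta_h)}
\le XV\prod_{i=1}^k\frac{|h-h_i|}{\varphi(|h-h_i|)}
\le XV\sum_{i=1}^k\Bigl(\frac{|h-h_i|}{\varphi(|h-h_i|)}\Bigr)^k.
\eeq
With $\beta_p=(1-1/p)^{-k}-1\ll1/p$ we have
\[
\sum_{1\le a\le H}\Bigl(\frac a{\varphi(a)}\Bigr)^k
=\sum_{1\le a\le H}\ \prod_{p\mid a}(1+\beta_p)
\le H\prod_p\Bigl(1+\frac{\beta_p}p\Bigr)\ll H.
\]
Since $V\ll1/\log N$, the number of $n\in\cA$ for which (c) fails is therefore
at most
\beq
\label{eq:6.3}
\sum_hT_h\le C_4\frac H{\log N}\,X,\qquad C_4=C_4(k).
\eeq

Choose $\varepsilon_0=\min\bigl(1,c_3/(2C_4)\bigr)$. If
$H\le\varepsilon_0\log N$, then at least $c_3X/2$ elements of $\cA$ satisfy
(a), (b) and (c). By the second bound in \eqref{eq:3.7} this gives
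\eqref{eq:2.1}. The Main Theorem, and with it Theorem~\ref{th:B}, is proved.
\qed

\end{document}
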